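\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\title{Padded sets and edge-transitive hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraph is edge-transitive if its automorphism group is transitive on its edges. Using the classification of finite simple groups, Babai and Cameron showed that every primitive permutation group of large degree $n$, other than the alternating group, is the full automorphism group of an edge-transitive $k$-uniform hypergraph whenever $n^{1/2+\varepsilon}\leqslant k\leqslant n/2$. We prove this without the classification, and in the wider range $C\sqrt{n}\log^2n\leqslant k\leqslant n/2$. With the classification, we reduce the lower bound on $k$ to $C\log^3n$ for the groups whose socle is not a product of alternating groups. This answers affirmatively both problems posed by Babai and Cameron [L.~Babai and P.~J.~Cameron, \emph{J. Algebra} 421, 512--523 (2015)].
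\end{abstract}

\maketitle

\section{Introduction}
In 1984, Cameron, Neumann and Saxl~\cite{CNS1984} proved that, with finitely many exceptions,
a primitive group $G$ on a finite set $X$ either contains $\Alt(X)$ or has a \emph{regular set},
that is, a subset of $X$ whose setwise stabilizer in $G$ is trivial.
The exceptions were listed by Seress~\cite{Seress1997}.

A \emph{$k$-uniform hypergraph} on $X$ is a family of $k$-element subsets of $X$, called \emph{edges}.
It is \emph{edge-transitive} if its automorphism group is transitive on the edges.
Let us say that $G$ is \emph{$k$-realizable} if it is the full automorphism group of an edge-transitive $k$-uniform hypergraph on $X$.
Groups defined by hypergraphs have been studied in~\cite{BabaiCameron2015,DallaVolta2012,Spiga2016}.

In 2015, answering a question of Klin, Babai and Cameron~\cite[Theorem~1.1]{BabaiCameron2015} proved that, for each $\varepsilon>0$,
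every primitive group of sufficiently large degree $n$, other than the alternating group,
is $k$-realizable for all $k$ with $n^{1/2+\varepsilon}\leqslant k\leqslant n/2$.
Spiga~\cite{Spiga2016} then determined the primitive groups that are not $k$-realizable for any $k$.
Both proofs depend on the classification of finite simple groups (CFSG).
Babai and Cameron use it to bound the number of maximal subgroups containing $G$ as well as their orders,
and they point out that the elementary order bound of Sun and Wilmes~\cite{SunWilmes2015} does not remove this dependence.

Two open problems are posed in~\cite[Section~9]{BabaiCameron2015}.
The first asks whether the theorem can be proved without CFSG.
The second asks whether, if the socle of $G$ is not a product of alternating groups,
the size of the edges can be reduced below $n^{0.49}$, or even to $n^{o(1)}$.
We know of no earlier solution to either problem. The next two theorems solve both.

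\begin{theorem}[without CFSG]\label{mainA}
There is a constant $C$ such that every primitive group of degree $n\geqslant2$, other than the alternating group,
is $k$-realizable for every integer $k$ with $C\sqrt{n}\log^2n\leqslant k\leqslant n/2$.
\end{theorem}

A \emph{Cameron group} is a primitive group $M$ with $\Alt(m)^\ell\leqslant M\leqslant\Sym(m)\wr\Sym(\ell)$,
in the product action on $\ell$-tuples of $j$-element subsets of an $m$-element set,
where $m\geqslant5$, $\ell\geqslant1$ and $1\leqslant j\leqslant m/2$. Its socle is $\Alt(m)^\ell$.

\begin{theorem}\label{mainB}
There is a constant $C$ such that every primitive group $G$ of degree $n\geqslant2$ that is not a Cameron group
is $k$-realizable for every integer $k$ with $C\log n\log|G|\leqslant k\leqslant n/2$.
For these groups, $\log n\log|G|=O(\log^3n)$.
\end{theorem}

Theorem~\ref{mainA} is best possible up to the logarithmic factor,
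since an alternating group acting on pairs needs edges of size $\Omega(\sqrt{n})$ (see~\cite{BabaiCameron2015}).
In Theorem~\ref{mainB}, edges of size $\Omega(\log n)$ may be needed (see Section~\ref{secopen}).

The idea of our construction comes from set theory without the axiom of choice.
To obtain an amorphous set with a dually Dedekind infinite power set, Hu, Mao and Shen~\cite[Lemma~2.2]{HuMaoShen2025}
pad a finite set $T$ of vectors with a much larger subspace $U$,
so that an invariant rule removes $U$ from $T\cup U$ and returns $T$.
We take an edge of the same form $T\cup U$.
In place of a subspace, $U$ is a random union of sets $\{x,gx\}$, where $g\in G$ has minimal support.
The rule that returns $T$ refers only to the hypergraph, so it is respected by the full automorphism group, whatever that group is.
This places the full automorphism group inside a single overgroup of $G$ that is determined by $T$,
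and so the maximal subgroups containing $G$ no longer have to be counted.

\section{Padded sets and automorphism groups}
This section describes how a set is recovered from a padded set, and what this says about automorphisms.
From now on, $X$ is a set of $n$ points, logarithms are natural, and $n$ exceeds a suitable absolute constant.
The last assumption is harmless, because for smaller $n$ the ranges in Theorems~\ref{mainA} and~\ref{mainB} are empty when $C$ is large.

For a permutation $f$ of $X$, let $\supp(f)$ be the set of points moved by $f$ and let $s(f)=|\supp(f)|$.
The \emph{minimal degree} of a non-trivial group is the least value of $s(f)$ over its non-identity elements.
For $Y\subseteq X$, let
\[
d_Y(f)=|\{x\in Y\mid fx\notin Y\}|=|Y\setminus fY|.
\]
Then $d_Y(f)=d_Y(f^{-1})$, and adding a point to $Y$ changes $d_Y(f)$ by at most $1$.

Let $G\leqslant\Sym(X)$. The hypergraph $GY=\{fY\mid f\in G\}$ is edge-transitive, and $G\leqslant\Aut(GY)$.
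Our aim is to find a $k$-element set $Y$ for which equality holds.
We denote by $H_Y$ the setwise stabilizer of $Y$ in a group $H$.
The first part of the next lemma is also the starting point of~\cite{BabaiCameron2015}.

\begin{lemma}\label{factor}
Let $Y,Z\subseteq X$ and let $H=\Aut(GY)$.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item If $H_Y=1$, then $H=G$.
  \item If $H_Y$ stabilizes $Z$, then $H\leqslant\Aut(GZ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbits $HY$ and $GY$ coincide, so $H=GH_Y$. This gives (1).
In (2), it gives $HZ=GZ$, and hence $H$ preserves $GZ$.
\end{proof}

\begin{lemma}\label{decode}
Let $g\in G$, let $Y\subseteq X$, and let $H=\Aut(GY)$. Put
\[
T=Y\setminus(gY\cup g^{-1}Y)\qquad\text{and}\qquad U=Y\setminus T.
\]
Suppose that $T\neq\varnothing$ and that
\begin{equation}\label{nearest}
d_Y(f)>d_Y(g)\quad\text{for all }f\in G\setminus\{1,g,g^{-1}\}.
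\end{equation}
Then $H_Y$ stabilizes both $T$ and $U$, and $H\leqslant\Aut(GT)\cap\Aut(GU)$.
\end{lemma}
\begin{proof}
Since $T\neq\varnothing$, the edges $gY$ and $g^{-1}Y$ differ from $Y$.
By \eqref{nearest}, they are exactly the edges $E\neq Y$ for which $|Y\setminus E|$ is least.
Hence $H_Y$ stabilizes $gY\cup g^{-1}Y$, and therefore $T$ and $U$. Now apply Lemma~\ref{factor}(2).
\end{proof}

Given $g$, we call distinct points $x,y$ \emph{adjacent} if $y\in\{gx,g^{-1}x\}$.
To arrange \eqref{nearest}, we need to know that no other element of $G$ imitates $g$ and $g^{-1}$ too closely.

\begin{lemma}\label{agree}
Let $g\in G$ be such that $s(g)$ is the minimal degree of $G$, and let $f\in G\setminus\{1,g,g^{-1}\}$.
Then there are at most $\frac23s(f)$ points $x$ such that $fx$ is adjacent to $x$.
\end{lemma}
\begin{proof}
Let $a$ be the number of such points. Let $S=\supp(g)$, let $b=|\supp(f)\setminus S|$,
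and let $a_\pm=|\{x\in S\mid fx=g^{\pm1}x\}|$.
The non-identity element $g^{-1}f$ moves exactly $|S|-a_++b$ points, so $a_+\leqslant b$ by the minimality of $|S|$.
In the same way, $a_-\leqslant b$. Thus $a\leqslant2b$, and $s(f)\geqslant a+b\geqslant\frac32a$.
\end{proof}

\section{Primitive groups and thinness}
Here we show, without CFSG, that a primitive group not containing $\Alt(X)$ has few elements of small support.
For $\theta>0$, call a group $M\leqslant\Sym(X)$ \emph{$\theta$-thin} if
\[
\sum_{f\in M\setminus\{1\}}e^{-\theta s(f)}\leqslant n^{-10}.
\]
This property is preserved when $\theta$ is increased, and it implies that
\begin{equation}\label{thinsupport}
\theta s(f)\geqslant10\log n\quad\text{for all }f\in M\setminus\{1\}.
\end{equation}

Let $\rho$ be a function on $X\times X$.
A point $z$ \emph{distinguishes} $x$ and $y$ if $\rho(z,x)\neq\rho(z,y)$.
Babai~\cite{Babai1981} bounded the order of a group by choosing random points that distinguish all pairs.
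We carry out his argument inside the support of a single element.
For other bounds on the number of elements with a given support size, see~\cite{Kempe2007}.

\begin{lemma}\label{distinguish}
Let $M\leqslant\Sym(X)$ preserve a function $\rho$ on $X\times X$, and let $D>0$.
If any two distinct points are distinguished by at least $D$ points, then $M$ is $\theta$-thin for $\theta=11\log^2n/D$.
\end{lemma}
\begin{proof}
For $x\neq y$, let $\Delta(x,y)$ be the set of points distinguishing $x$ and $y$.
If $f\in M$ fixes $z$, then $\rho(z,x)=\rho(z,fx)$. Hence
\begin{equation}\label{inside}
\Delta(x,fx)\subseteq\supp(f)\quad\text{whenever $f\in M$ and $fx\neq x$.}
\end{equation}
In particular, $s(f)\geqslant D$ for all $f\in M\setminus\{1\}$.

Fix an integer $s\geqslant D$ and let $t=\lceil4(s/D)\log n\rceil\leqslant5(s/D)\log n$.
Let $f\in M$ have $s(f)=s$.
A random $t$-tuple of points of $\supp(f)$ misses a given set having at least $D/2$ points in $\supp(f)$
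with probability at most $e^{-tD/(2s)}\leqslant n^{-2}$.
So we can choose a $t$-tuple $\bar{b}_f$ that meets every $\Delta(x,y)$ having at least $D/2$ points in $\supp(f)$.

We claim that the map $f\mapsto\langle\bar{b}_f,f\bar{b}_f\rangle$ is injective on these elements.
Suppose that $f\neq f'$ have the same image, and let $\bar{b}=\bar{b}_f=\bar{b}_{f'}$.
Then $h=f^{-1}f'$ fixes every entry of $\bar{b}$ and moves some point $x$. By \eqref{inside},
\[
\Delta(x,hx)\subseteq\supp(h)\subseteq\supp(f)\cup\supp(f').
\]
Thus $\Delta(x,hx)$ has at least $D/2$ points in $\supp(f)$ or in $\supp(f')$.
In both cases it contains an entry of $\bar{b}$, which is then moved by $h$, a contradiction.

Therefore at most $n^{2t}\leqslant\exp(10(s/D)\log^2n)$ elements of $M$ have support size $s$, and
\[
\sum_{f\in M\setminus\{1\}}e^{-\theta s(f)}\leqslant\sum_{D\leqslant s\leqslant n}e^{-(s/D)\log^2n}\leqslant ne^{-\log^2n}\leqslant n^{-10}.\qedhere
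\]
\end{proof}

The following facts are all the group theory that Theorem~\ref{mainA} requires. None of their proofs uses CFSG.

\begin{lemma}\label{classical}
Let $M$ be a primitive group on $X$ not containing $\Alt(X)$.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item If $M$ is not $2$-transitive and $\rho(z,x)$ denotes the $M$-orbit of $\langle z,x\rangle$,
        then any two distinct points are distinguished by at least $(\sqrt{n}-1)/2$ points.
  \item If $M$ is $2$-transitive, then its minimal degree is at least $n/5$, and $\log|M|=O(\log^3n)$.
  \item If $M$ is transitive on the $r$-element subsets of $X$ for some $r$ with $3\leqslant r\leqslant n/2$, then $M$ is $2$-transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is due to Babai~\cite{Babai1981}.
In (2), the first bound is a weak form of a theorem of Bochert~\cite{Bochert1892}, and the second is due to Pyber~\cite{Pyber1993}.
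Part (3) is due to Livingstone and Wagner~\cite{Livingstone1965}.
\end{proof}

\begin{corollary}\label{allthin}
Every primitive group $M$ on $X$ not containing $\Alt(X)$ is $\theta$-thin for $\theta=25\log^2n/\sqrt{n}$.
\end{corollary}
\begin{proof}
If $M$ is not $2$-transitive, use Lemmas~\ref{distinguish} and~\ref{classical}(1).
Otherwise, by Lemma~\ref{classical}(2), the sum in question is at most $|M|e^{-\theta n/5}\leqslant n^{-10}$.
\end{proof}

\section{A padded set with a prescribed automorphism group}
In this section, we prove a criterion for realizability from which both main theorems will follow.
Primitivity plays no role in it. Let $\eta=10^{-3}$ and $\delta=10^{-6}$.
We begin with a standard estimate (cf.~\cite{Janson2004}).

\begin{lemma}\label{chernoff}
There is an absolute constant $c>0$ with the following property.
Let $\Xi$ be a sum of at most $s$ indicator variables, each with mean at most $q$,
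that can be split into $12$ classes, each consisting of independent variables. Then
\[
\mathbb{P}\bigl(|\Xi-\mathbb{E}\Xi|>\delta qs\bigr)\leqslant24e^{-cqs}.
\]
\end{lemma}
\begin{proof}
The sum over one class has variance at most $qs$. By Bernstein's inequality, it differs from its mean
by more than $\delta qs/12$ with probability at most $2e^{-cqs}$, where $c$ depends only on $\delta$.
\end{proof}

Let $C_0=\max\{2/c,5/\eta\}$. For the rest of this section,
$G$ is a non-trivial $\theta$-thin group on $X$ with minimal degree $\mu$, and $k$ is an integer with
\begin{equation}\label{krange}
C_0\theta n\leqslant k\leqslant n/2.
\end{equation}
Note that $\theta<1$, and that $\theta\mu\geqslant10\log n$ by \eqref{thinsupport}.
Choose $g\in G$ with $s(g)=\mu$. Replacing $g$ by a power, we may assume that its order is a prime $p$. Let $S=\supp(g)$.

By a \emph{piece} we mean a set of the form $\{x,gx\}$.
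So a piece is either a pair of adjacent points of $S$ or a singleton outside $S$.
Each point of $S$ lies in one piece if $p=2$, and in two pieces if $p$ is odd. Let $q$ be a real number with
\begin{equation}\label{qrange}
\frac{k}{2n}\leqslant q\leqslant\frac{4k}{3n},
\end{equation}
so that $q\leqslant2/3$ and $cq\geqslant\theta$.
Let $w=q$ if $p=2$, and let $w=1-\sqrt{1-q}\leqslant1/2$ if $p$ is odd.
\emph{Select} the pieces independently, each singleton with probability $q$ and each pair with probability $w$,
and let $V$ be the union of the selected pieces.

Every point belongs to $V$ with probability $q$. For distinct points $x,y$,
\begin{equation}\label{pairs}
\mathbb{P}(x\in V\text{ and }y\notin V)=
\begin{cases}
\kappa q(1-q) & \text{if $x$ and $y$ are adjacent,}\\
q(1-q)        & \text{otherwise,}
\end{cases}
\end{equation}
where $\kappa=0$ if $p=2$, and $\kappa=w/q=1/(2-w)\in[\frac12,\frac23]$ if $p$ is odd.
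Indeed, non-adjacent points share no piece. For adjacent points and odd $p$,
the event says that neither piece containing $y$ is selected while the other piece containing $x$ is.

Every random sum below has the form $\Xi=\sum_{x\in E}\xi_x$, where $E\subseteq X$ and, for some fixed permutation $f$,
the indicator $\xi_x$ has mean at most $q$ and depends only on the pieces containing $x$ or $fx$.
These pieces cover at most $6$ points, so $\xi_x$ shares a piece with at most $11$ other indicators.
A greedy colouring therefore provides the classes required in Lemma~\ref{chernoff}, and
\begin{equation}\label{conc}
\mathbb{P}\bigl(|\Xi-\mathbb{E}\Xi|>\delta qs\bigr)\leqslant24e^{-\theta s}\quad\text{whenever }s\geqslant|E|.
\end{equation}

Call $V$ \emph{good} if every $Y\subseteq X$ with $|Y\mathbin{\triangle}V|\leqslant5\eta k\mu/n$ satisfies \eqref{nearest}.

\begin{lemma}\label{good}
The set $V$ is good with probability at least $1-24n^{-10}$.
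\end{lemma}
\begin{proof}
By \eqref{conc} and the thinness of $G$, with probability at least $1-24n^{-10}$ we have
$|d_V(f)-\mathbb{E}d_V(f)|\leqslant\delta qs(f)$ for all $f\in G\setminus\{1\}$.
Assume this, and let $f\in G\setminus\{1,g,g^{-1}\}$.
By \eqref{pairs}, $\mathbb{E}d_V(g)=\kappa q(1-q)\mu$, while by Lemma~\ref{agree},
\[
\mathbb{E}d_V(f)\geqslant\Bigl(\frac13+\frac23\kappa\Bigr)q(1-q)s(f)\geqslant\Bigl(\kappa+\frac19\Bigr)q(1-q)s(f).
\]
Since $s(f)\geqslant\mu$ and $1-q\geqslant1/3$, it follows that
\[
d_V(f)-d_V(g)\geqslant\Bigl(\frac1{27}-2\delta\Bigr)q\mu>\frac{q\mu}{30}.
\]
Passing from $V$ to $Y$ changes each of the two terms on the left by at most $5\eta k\mu/n\leqslant q\mu/100$,
so the difference remains positive.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be a non-trivial $\theta$-thin group on $X$ with minimal degree $\mu$, and let $k$ satisfy \eqref{krange}.
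Suppose that $\mathcal{W}$ is a non-empty family of subsets of $X$ such that
\begin{enumerate}[label=\upshape(\alph*)]
  \item $|W|\leqslant\mu/10$ for all $W\in\mathcal{W}$,
  \item $\log|\mathcal{W}|\leqslant\min\{\theta\mu,1/\theta\}$,
  \item $\Aut(GZ)$ is $\theta$-thin for every $Z\subseteq X$ with $|Z|\leqslant k$ that is contained in no member of $\mathcal{W}$.
\end{enumerate}
Then there is a $k$-element set $Y$ with $\Aut(GY)=G$.
\end{theorem}
\begin{proof}
The argument depends on the order $p$ of $g$.

\smallskip
\textsc{Case 1}. $p$ is odd.
Choose a set $S_0\subseteq S$ of at least $\mu/3$ pairwise non-adjacent points, and let $t=\lceil\log|\mathcal{W}|\rceil+1$.
By (b) and \eqref{krange},
\begin{equation}\label{tbound}
t+1\leqslant2\theta\mu\leqslant\eta k\mu/n\qquad\text{and}\qquad t+1\leqslant4/\theta.
\end{equation}
By (a), a random $t$-element subset of $S_0$ lies in a given member of $\mathcal{W}$ with probability at most $(3/10)^t<1/|\mathcal{W}|$.
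So we can fix sets $T_0\subseteq T_1\subseteq S_0$, of sizes $t$ and $t+1$, that lie in no member of $\mathcal{W}$.
By (c), the groups $M_i=\Aut(GT_i)$ ($i=0,1$) are $\theta$-thin.

Let $U$ be the union of those selected pieces that are disjoint from $T_1\cup gT_1\cup g^{-1}T_1$, and let $Y_i=T_i\cup U$.
Every point of $U$ is fixed by $g$ or adjacent to a point of $U$, whereas no point of $T_i$ is adjacent to a point of $Y_i$. Thus
\[
T_i=Y_i\setminus(gY_i\cup g^{-1}Y_i).
\]
Let $B=\bigcup_{r=-2}^2g^rT_1$. The sets $V$, $U$ and $Y_i$ agree outside $B$, and $|B|\leqslant5(t+1)$.
By \eqref{tbound}, if $V$ is good, then Lemma~\ref{decode} applies to both $Y_0$ and $Y_1$.

Let $f$ be a non-identity element of $M_0$ or $M_1$.
By \eqref{thinsupport} and \eqref{tbound}, $s(f)\geqslant10\log n/\theta\geqslant2|B|$.
Hence, by \eqref{pairs}, the expected number of points $x\in\supp(f)\setminus B$ with $x\in V$ and $fx\notin V$ is at least $qs(f)/12$.
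By \eqref{conc}, such a point exists with probability at least $1-24e^{-\theta s(f)}$.
It satisfies $x\in U$ and $fx\notin U$, so $fU\neq U$.

Summing over $f$ and using Lemma~\ref{good}, we see that, with probability at least $1-72n^{-10}$,
$V$ is good and $U$ has trivial stabilizer in both $M_0$ and $M_1$.
In this event, the stabilizer of $Y_i$ in $\Aut(GY_i)$ is trivial, because by Lemma~\ref{decode} it lies in $M_i$ and stabilizes $U$.
So Lemma~\ref{factor}(1) gives
\begin{equation}\label{both}
\Aut(GY_0)=\Aut(GY_1)=G.
\end{equation}

It remains to obtain the exact size $k$.
Let $q$ increase from $k/(2n)$ to $4k/(3n)$ through at most $n^3$ values, in steps of length at most $n^{-3}$.
Then $w$ also increases by at most $n^{-3}$ in each step.
Give the $n$ pieces independent uniform labels from $[0,1]$,
and select a singleton when its label is at most $q$, and a pair when its label is at most $w$.
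With probability $1-o(1)$, all of the following hold:
\begin{enumerate}[label=\upshape(\arabic*)]
  \item \eqref{both} is true for each of these values of $q$;
  \item no two pieces become selected in the same step;
  \item $|V|\leqslant0.6k$ for the first value of $q$, and $|V|\geqslant1.3k$ for the last.
\end{enumerate}
Indeed, (1) fails with probability at most $72n^{-7}$, (2) fails with probability at most $\binom{n}{2}n^{-3}$,
and (3) follows from \eqref{conc} with $s=n$.
Since $t+1\leqslant\eta k$ and $|B|\leqslant5\eta k$, the size of $U$ grows from below $k-t-1$ to above $k$, by at most $2$ at a time.
For some $q$ it therefore equals $k-t$ or $k-t-1$, and then $Y_0$ or $Y_1$ is as required.

\smallskip
\textsc{Case 2}. $p=2$.
Now the pieces partition $X$, and $V$ cannot detect a permutation that preserves every piece. We therefore let $T$ be random as well. Put
\[
\tau=\frac{\eta k}{n}\qquad\text{and}\qquad q=\frac{k-\tau\mu/2}{n-\tau\mu}.
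\]
Then $k/(2n)\leqslant q\leqslant k/n\leqslant1/2$.
Independently of $V$ and of one another, \emph{mark} each of the $\mu/2$ pairs with probability $\tau$,
and choose one of the two points of each marked pair uniformly.
Let $T$ be the set of chosen points, let $U$ be the union of the selected unmarked pieces, and let $Y=T\cup U$.
Then $T=Y\setminus gY$, $|Y\mathbin{\triangle}V|\leqslant2|T|$, and $\mathbb{E}|Y|=k$.

We first check that
\begin{equation}\label{exact}
\mathbb{P}(|Y|=k)\geqslant n^{-3}.
\end{equation}
Write $|Y|=N_0+N_1+2N_2$, where $N_0=|U\setminus S|$, $N_1=|T|$, and $N_2$ is the number of two-element pieces contained in $U$.
The binomial variable $N_0$ is independent of $\langle N_1,N_2\rangle$.
Let $n_0$ be a most likely value of $N_0$; it is within $1$ of $\mathbb{E}N_0$ and has probability at least $1/(n+1)$.
Let $n_2=\lfloor\mathbb{E}N_2\rfloor$ and $n_1=k-n_0-2n_2$. Then $n_1$ is within $3$ of $\mathbb{E}N_1$.
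The triple $\langle N_1,N_2,\mu/2-N_1-N_2\rangle$ is multinomial, and its three means are at least $\tau\mu/2\geqslant\log n$.
By Stirling's formula,
\[
\mathbb{P}(N_1=n_1\text{ and }N_2=n_2)\geqslant\frac{1-o(1)}{\pi\mu}\geqslant\frac1{4n},
\]
and \eqref{exact} follows.

Call a permutation $f$ \emph{exposed} if at least $s(f)/4$ points of $\supp(f)$ lie in $S\setminus U$.
We claim that each of the following events has probability $O(n^{-10})$:
\begin{enumerate}[label=\upshape(\roman*)]
  \item $V$ is not good, or $|T|>\tau\mu$;
  \item $T$ or $U$ is contained in a member of $\mathcal{W}$;
  \item $\Aut(GT)$ is $\theta$-thin and contains a non-exposed $f\neq1$ with $fU=U$;
  \item $\Aut(GU)$ is $\theta$-thin and contains an exposed $f\neq1$ with $fT=T$.
\end{enumerate}

For (i), use Lemma~\ref{good}, and \eqref{conc} with $s=\mu$, noting that $\mathbb{E}|T|=\tau\mu/2>\delta q\mu$.

For (ii), each $W\in\mathcal{W}$ is disjoint from at least $2\mu/5$ of the pairs, by (a).
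Each pair meets $T$ with probability $\tau$ and lies in $U$ with probability $(1-\tau)q\geqslant\tau$.
Since $\tau\geqslant5\theta$, the probability of (ii) is at most $2|\mathcal{W}|e^{-2\tau\mu/5}\leqslant2e^{-\theta\mu}\leqslant2n^{-10}$.

For (iii), condition on $T$. This fixes $\Aut(GT)$ and does not change the distribution of $V$.
Let $f\neq1$ belong to this group, and let $s=s(f)$.
Suppose first that $|\supp(f)\setminus S|\leqslant s/5$. By \eqref{conc}, except with probability $24e^{-\theta s}$,
we have $|V\cap\supp(f)|\leqslant0.51s$, and then $f$ is exposed because $U\subseteq V$.
Suppose instead that $|\supp(f)\setminus S|>s/5$.
By \eqref{pairs}, the expected number of points $x\in\supp(f)\setminus S$ with $x\in V$ and $fx\notin V$ is at least $qs/10$.
Except with probability $24e^{-\theta s}$, such a point exists.
As singletons are never marked, it satisfies $x\in U$ and $fx\notin U$.
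If $\Aut(GT)$ is $\theta$-thin, the exceptional probabilities add up to at most $24n^{-10}$.

For (iv), condition on $U$. This fixes $\Aut(GU)$ and determines which of its elements are exposed.
The pairs not contained in $U$ are now marked independently, each with probability $\tau/(1-(1-\tau)q)\in[\tau,2\tau]$.
So, for $x\in S\setminus U$ and $y\neq x$, the conditional probability that $x\in T$ and $y\notin T$ lies between $\tau/4$ and $\tau\leqslant q$.
If $f\neq1$ is exposed, the expected number of points $x\in\supp(f)$ with $x\in T$ and $fx\notin T$
is thus at least $\tau s(f)/16>\delta qs(f)$.
The conditional distribution is still a product over the pieces, so \eqref{conc} applies to it,
and $fT=T$ has probability at most $24e^{-\theta s(f)}$. Summing over $f$ proves the claim.

By \eqref{exact}, there is an outcome with $|Y|=k$ in which none of (i)--(iv) occurs. Let $H=\Aut(GY)$.
Since (ii) fails, $T\neq\varnothing$, and $\Aut(GT)$ and $\Aut(GU)$ are $\theta$-thin by (c).
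Since (i) fails, $Y$ satisfies \eqref{nearest}.
By Lemma~\ref{decode}, every $f\in H_Y$ belongs to $\Aut(GT)\cap\Aut(GU)$ and stabilizes both $T$ and $U$.
Since (iii) and (iv) fail, $f=1$. Hence $H=G$ by Lemma~\ref{factor}(1).
\end{proof}

We can now deduce the first main theorem.

\begin{proof}[Proof of Theorem~\ref{mainA}]
The symmetric group is the automorphism group of the complete $k$-uniform hypergraph,
so let $G$ be a primitive group not containing $\Alt(X)$.
Let $\theta=25\log^2n/\sqrt{n}$ and let $k$ satisfy \eqref{krange}. By Corollary~\ref{allthin}, $G$ is $\theta$-thin.
Suppose that $|Z|\leqslant k$ and that $\Aut(GZ)$ is not $\theta$-thin.
This group is primitive because it contains $G$, so it contains $\Alt(X)$ by the same corollary.
Thus $G$ is transitive on the subsets of size $|Z|$.

If $G$ is not $2$-transitive, then $|Z|\leqslant2$ by Lemma~\ref{classical}(3),
and we let $\mathcal{W}$ consist of all $2$-element sets.
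Conditions (a) and (b) of Theorem~\ref{criterion} hold because $\theta\mu\geqslant10\log n$ and $1/\theta\geqslant n^{1/3}$.

If $G$ is $2$-transitive, then $2^{|Z|}\leqslant\binom{n}{|Z|}\leqslant|G|$,
and we let $\mathcal{W}$ consist of all sets of size $\lfloor\log_2|G|\rfloor$.
By Lemma~\ref{classical}(2), these sets have size $O(\log^3n)$, $\log|\mathcal{W}|=O(\log^4n)$, and $\mu\geqslant n/5$.
So (a) and (b) hold again.

In both cases (c) holds by the choice of $\mathcal{W}$, and Theorem~\ref{criterion} shows that $G$ is $k$-realizable.
\end{proof}

\section{Cameron groups and small edges}
This section is devoted to Theorem~\ref{mainB}.
The difficulty is that a small primitive group may lie in a Cameron group in which no small set is regular.
For instance, $\mathrm{PGL}_2(r)$ acting on pairs of points of the projective line lies in $\Sym(r+1)$.
We shall show that a set $Z$ for which $\Aut(GZ)$ is a large Cameron group must lie in one of a few small sets.
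CFSG enters only through the following lemma.

\begin{lemma}\label{cfsg}
If a primitive group $M$ of degree $n>24$ is not a Cameron group,
then its minimal degree is at least $n/3$, and $|M|\leqslant n^{1+\log_2n}$.
\end{lemma}
\begin{proof}
The first bound is due to Liebeck and Saxl~\cite{LiebeckSaxl1991}, and the second to Mar\'oti~\cite{Maroti2002}.
\end{proof}

Let $M$ be a Cameron group on $X$ with parameters $m,j,\ell$.
We write the points of $X$ as $x=\langle x_1,\dots,x_\ell\rangle$, where each $x_i$ is a $j$-element set of \emph{letters} from $\{1,\dots,m\}$.
Then $n=\binom{m}{j}^\ell$, so
\begin{equation}\label{degree}
2^{j\ell}\leqslant n\leqslant(em/j)^{j\ell}.
\end{equation}
The family $\mathcal{P}$ of the $m\ell$ sets $P_{i,a}=\{x\in X\mid a\in x_i\}$ will be called a \emph{frame} of $M$.
It is preserved by $M$, and each point lies in exactly $j\ell$ of its members.

\begin{lemma}\label{cameronthin}
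A Cameron group with parameters $m,j,\ell$ is $\theta$-thin for $\theta=22(m/j)\log^2n/n$.
\end{lemma}
\begin{proof}
The group preserves the function $\rho(z,x)=\sum_i|z_i\cap x_i|$.
Given $x\neq y$, choose $i$, $a\in x_i\setminus y_i$ and $b\in y_i\setminus x_i$.
For each $z$ with $a\in z_i$ and $b\notin z_i$, let $z'$ be obtained by replacing $a$ with $b$ in $z_i$.
Then $\rho(z',x)=\rho(z,x)-1$ and $\rho(z',y)=\rho(z,y)+1$, so $z$ or $z'$ distinguishes $x$ and $y$.
The sets $\{z,z'\}$ are pairwise disjoint, and their number is
\[
n\cdot\frac{j}{m}\cdot\frac{m-j}{m-1}\geqslant\frac{nj}{2m}.
\]
Now apply Lemma~\ref{distinguish}.
\end{proof}

The next fact is well known; we include its short proof.

\begin{lemma}\label{orbits}
Every group $L\leqslant\Sym(X)$ has a subgroup that is generated by at most $4\log n$ elements and has the same orbits as $L$.
\end{lemma}
\begin{proof}
For $J\leqslant L$, let $u(J)$ be the number of $J$-orbits minus the number of $L$-orbits.
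At least $u(J)$ of the $J$-orbits fill at most half of the $L$-orbit containing them,
and a random element of $L$ stabilizes such an orbit with probability at most $1/2$.
So some $h\in L$ fails to stabilize at least $u(J)/2$ of the $J$-orbits.
Each of these merges with another $J$-orbit under $\langle J,h\rangle$, whence $u(\langle J,h\rangle)\leqslant\frac34u(J)$.
Starting from the trivial group, we reach $u=0$ in at most $\lceil\log_{4/3}n\rceil\leqslant4\log n$ steps.
\end{proof}

\begin{lemma}\label{frames}
Let $G$ be a primitive group on $X$.
The Cameron groups containing $G$ have altogether at most $|G|^{4\log n}n^{\log_2n}$ frames.
\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be such a frame, and let $\mathcal{O}$ be an orbit of $G$ on $\mathcal{P}$.
Since $G$ is transitive, all points lie in the same number of members of $\mathcal{O}$.
Comparing two points that differ by a single letter, we see that $P_{i,a}\in\mathcal{O}$ implies $P_{i,b}\in\mathcal{O}$ for all $b$.
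So $\mathcal{O}$ consists of all $P_{i,a}$ with $i$ in some non-empty set $I$.
Two points lie in the same members of $\mathcal{O}$ exactly when they agree in the coordinates in $I$.
This equivalence relation is $G$-invariant and not universal, so by primitivity it is equality. Hence $\mathcal{O}=\mathcal{P}$.

Thus $\mathcal{P}=GP$ for any $P\in\mathcal{P}$.
As $G$ is transitive on $X$, it has at most $j\ell$ orbits on the pairs $\langle x,P'\rangle$ with $x\in P'\in\mathcal{P}$.
Therefore $P$ is a union of at most $j\ell$ orbits of $G_P$, and $j\ell\leqslant\log_2n$ by \eqref{degree}.
By Lemma~\ref{orbits}, $P$ is determined by a list of $\lfloor4\log n\rfloor$ elements of $G$ and a list of $\lfloor\log_2n\rfloor$ points.
\end{proof}

Let $K=10^{12}$. Given a primitive group $G$ on $X$, put $\beta=\log|G|/\log n\geqslant1$,
and call a Cameron group on $X$ \emph{large} if its parameters satisfy $m/j\geqslant K\beta$.

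\begin{lemma}\label{containers}
For every primitive group $G$ on $X$, there is a non-empty family $\mathcal{W}$ of subsets of $X$ such that
\begin{enumerate}[label=\upshape(\arabic*)]
  \item $|W|\leqslant n/30$ for all $W\in\mathcal{W}$,
  \item $\log|\mathcal{W}|\leqslant7\log n\log|G|$,
  \item if $|Z|\leqslant n^{2/3}$ and $\Aut(GZ)$ is a large Cameron group, then $Z$ is contained in a member of $\mathcal{W}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\lfloor12\beta\rfloor+1\leqslant13\beta$.
For a frame $\mathcal{P}$ of a large Cameron group $M\geqslant G$ and a set $B\subseteq X$ with $|B|<t$,
let $W(\mathcal{P},B)$ be the set of all points $x$ such that more than one fifth of the members of $\mathcal{P}$ containing $x$ meet $B$.
Let $\mathcal{W}$ consist of all these sets together with $\varnothing$.
There are at most $n^t\leqslant|G|^{13}$ choices for $B$, so (2) follows from Lemma~\ref{frames} and $|G|\geqslant n$.

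Fix $M$, $\mathcal{P}$ and $B$. Say that a letter $a$ is \emph{used} in coordinate $i$ if $P_{i,a}$ meets $B$.
In each coordinate, at most $tj\leqslant13m/K$ letters are used.
So a random point contains on average at most $13j\ell/K$ used letters, counted over all coordinates.
By Markov's inequality, $|W(\mathcal{P},B)|\leqslant65n/K$, which gives (1).

Let $x\notin W(\mathcal{P},B)$. Let $m_i\geqslant m/2$ be the number of unused letters in coordinate $i$,
and let $j_i\leqslant j$ be the number of them that belong to $x_i$. Then $\sum_ij_i\geqslant4j\ell/5$.
The pointwise stabilizer of $B$ in $M$ contains the product of the alternating groups on the unused letters.
Hence the orbit of $x$ under this stabilizer has size at least
\begin{equation}\label{bigorbit}
\prod_{i=1}^\ell\binom{m_i}{j_i}\geqslant\Bigl(\frac{m}{2j}\Bigr)^{4j\ell/5}\geqslant\Bigl(\frac{em}{j}\Bigr)^{3j\ell/4}\geqslant n^{3/4},
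\end{equation}
where we used $m/j\geqslant K>2^{16}e^{15}$ and \eqref{degree}.

Finally, suppose that $Z$ violates (3), and let $\mathcal{P}$ be a frame of the large Cameron group $M=\Aut(GZ)$.
We can choose successively
\[
b_r\in Z\setminus W(\mathcal{P},\{b_1,\dots,b_{r-1}\})\qquad(r=1,\dots,t).
\]
By \eqref{bigorbit}, the $M$-orbit of $\langle b_1,\dots,b_t\rangle$ has size at least $n^{3t/4}$.
On the other hand, each tuple in this orbit lies inside an edge of $GZ$,
so the orbit has size at most $|G||Z|^t\leqslant n^{\beta+2t/3}$.
This yields $t\leqslant12\beta$, contrary to the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Lemma~\ref{cfsg}, $G$ has minimal degree $\mu\geqslant n/3$, and $\log n\log|G|=O(\log^3n)$. Let
\[
\theta=\frac{22K\log n\log|G|}{n}=\frac{22K\beta\log^2n}{n},
\]
and let $k$ satisfy \eqref{krange}. In view of Theorem~\ref{mainA}, we may assume that $k\leqslant n^{2/3}$.

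Since $n^{1+\log_2n}e^{-\theta n/3}\leqslant n^{-10}$, Lemma~\ref{cfsg} shows that
every primitive group on $X$ that is not a Cameron group is $\theta$-thin. This applies to $G$ itself.
By Lemma~\ref{cameronthin}, every Cameron group on $X$ that is not large is also $\theta$-thin.
So $\Aut(GZ)$ is $\theta$-thin unless it is a large Cameron group,
and the family $\mathcal{W}$ of Lemma~\ref{containers} satisfies condition (c) of Theorem~\ref{criterion}.
It satisfies (a) and (b) because $\mu\geqslant n/3$ and $\theta=O(\log^3n/n)$.
Hence $G$ is $k$-realizable.
\end{proof}

\section{Open questions}\label{secopen}
Our results leave two natural questions.
The first concerns the order of magnitude in Theorem~\ref{mainB}.
Let $d\geqslant4$ be even, and let $G=\mathrm{PSL}_d(3)$ act on the $n=(3^d-1)/2$ points of the projective space.
Any $k<d$ points lie in a hyperplane, so they are fixed by a reflection of determinant $-1$,
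whose image lies in $\mathrm{PGL}_d(3)\setminus G$.
As $G$ has index $2$ in $\mathrm{PGL}_d(3)$, the two groups have the same orbits on $k$-element sets.
Thus $G$ is not $k$-realizable for any $k\leqslant\log_3n$.

\begin{question}
Is there a constant $C$ such that every primitive group of degree $n$ that is not a Cameron group
is $k$-realizable whenever $C\log n\leqslant k\leqslant n/2$?
\end{question}

The second concerns typical edges. Our sets are deliberately biased,
whereas Babai and Cameron~\cite[Theorem~1.3]{BabaiCameron2015} also showed, using CFSG,
that a uniformly random subset $Y$ of $X$ satisfies $\Aut(GY)=G$ with probability tending to $1$
when $G$ is primitive and not alternating.

\begin{question}
Can this statement about uniformly random subsets be proved without CFSG?
\end{question}

\end{document}
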